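\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}

\begin{document}
\title[De Finetti theorems for harnesses]{On de Finetti theorems for harnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60G09, 60G51; Secondary 60G44, 60J25, 44A60}
\keywords{harnesses, exchangeable increments, L\'evy processes, polynomial
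regression, moment problem, $q$-Wiener process}

\begin{abstract}
A harness is a process whose conditional mean inside a time interval, given
the process outside, is the linear interpolation of the end values. All
integrable mixtures of L\'evy processes are harnesses. We prove two converse
theorems, assuming neither the Markov property nor any formula for higher
conditional moments. On the whole line, every harness whose increments are
determined by their moments is a mixture of L\'evy processes. Finiteness of
all moments is not enough, even for stationary increments. On the half-line,
a harness with bounded conditional variances is such a mixture as soon as
$\log E\exp(\lambda(X_{t+1}-X_t))=o(\sqrt t)$ for one real $\lambda\neq0$.
The $q$-Wiener process shows that $o$ cannot be replaced by $O$. As a
consequence we obtain a counterpart, for processes with jumps bounded on one
side, of Williams' theorem on continuous harnesses.
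\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper can be described in terms of measures alone. Let
$\mu$ be a probability measure on the space of real sequences $(x_j)$, with
finite first moments. Suppose that on every line along which two neighbouring
coordinates vary with a fixed sum, the barycentre of $\mu$ is the point where
these coordinates are equal. That is,
\begin{equation}
\int (x_j-x_{j+1})\,g(\ldots,x_{j-1},\,x_j+x_{j+1},\,x_{j+2},\ldots)\,\mu(dx)=0
\label{bary}
\end{equation}
for all $j$ and all bounded measurable $g$. Equivalently, the Fourier
transform of $\mu$ has zero normal derivative on each hyperplane
$p_j=p_{j+1}$. Every measure invariant under permutations of the coordinates
satisfies (\ref{bary}), and by de Finetti's theorem such a measure is a mixture
of powers of measures on $\R$. Condition (\ref{bary}) prescribes only one
number on each line, so it looks far weaker than symmetry. We answer the
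following questions, together with their continuous time versions.

1. Does (\ref{bary}) imply symmetry when the sequence is doubly infinite?
This is the case of \emph{harnesses on the line}.

2. For one-sided sequences there are non-symmetric solutions. How fast must
their coordinates grow? This is the case of \emph{harnesses on the half-line}.

3. What changes when the coordinates are bounded from one side? This is the
case of \emph{harnesses with one-sided jumps}.

From now on we use the language of processes. The time set $I$ is either
\emph{the line} ($\Z$ or $\R$) or \emph{the half-line} ($\{0,1,\ldots\}$ or
$[0,\infty)$). Let $\X=(X_t)_{t\in I}$ be a real process with $X_0=0$ and
$E|X_t|<\infty$. Put
\begin{equation*}
\F_{s,u}=\sigma(X_b-X_a:a,b\in I\setminus(s,u)),\qquad
\F_{\leq s}=\sigma(X_b-X_a:a,b\leq s),
\end{equation*}
and define $\F_{\geq s}$ in the same way. All $\sigma$-fields are completed.

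\begin{definition}
$\X$ is a \emph{harness} if for all $s<t<u$ in $I$
\begin{equation}
E(X_t-X_s|\F_{s,u})=\frac{t-s}{u-s}(X_u-X_s).  \label{har}
\end{equation}
$\X$ is a \emph{mixed L\'evy process} if its law is a mixture of laws of
L\'evy processes (of random walks, if time is discrete).
\end{definition}

In discrete time (\ref{har}) is (\ref{bary}) for the law of the increments.
On the half-line $\F_{s,u}$ and $\F_{\leq s}$ are generated by the values of
$\X$, and we have the usual definition. On the line it is essential to use
differences, since by a theorem of Williams conditioning on the values leaves
only straight lines, see \cite{W73} and \cite[Ch.~15]{W91}.

Harnesses go back to Hammersley \cite{Ham}. Integrable L\'evy processes are
harnesses (Jacod and Protter \cite{JP}, see also Mansuy and Yor \cite{MY}),
and hence so are their integrable mixtures. The converse results known to us
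are of two kinds. The first assumes continuous paths: Williams showed that
square integrable continuous harnesses are essentially Brownian motions with
drift, see the account in \cite{MY}. The second prescribes the two-sided
conditional variance as a quadratic polynomial. In this way Weso\l owski
\cite{Wes} characterized five types of L\'evy processes, and Bryc, Matysiak
and Weso\l owski \cite{BW05,BMW,BW10} developed the theory of quadratic
harnesses, most of which are not mixed L\'evy processes. Our starting point is
the paper of Szab\l owski \cite{Sz}. It works with Markov processes that have
polynomial conditional moments and marginals determined by moments, and gives
one criterion for independence of increments and another, for processes with
orthogonal polynomial martingales, for the harness property. We show that the
two properties are closely tied, far outside that class. There are also
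characterizations of exchangeability by the reverse martingale property of
empirical measures \cite[Ch.~2]{Kal}, \cite{BS}. These involve averages of all
functions of the increments, while (\ref{har}) involves only averages of the
increments themselves.

Section \ref{line} treats the line (Theorem \ref{Tline}) and Section
\ref{half} the half-line (Theorem \ref{Thalf}). Both contain examples showing
that the assumptions are needed. Section \ref{open} lists questions that we
leave unanswered, and Section \ref{proofs} contains the longer proofs.

\section{Harnesses on the line\label{line}}

We begin with two lemmas valid for every time set. For integers $j$ with
$j-1\in I$ put $\xi_j=X_j-X_{j-1}$, and let
\begin{equation*}
\T=\bigcap_n\sigma(\xi_j:|j|>n),\qquad \PP_s=\F_{\leq s}\vee\T .
\end{equation*}
Note that $\PP_s\subset\F_{s,u}$. For a harness both $\xi_j$ and $\xi_{j+1}$
have conditional mean $(\xi_j+\xi_{j+1})/2$ given $\F_{j-1,j+1}$. By Jensen's
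inequality, if one $\xi_j$ is in $L_r$, $r\geq1$, then so are its neighbours,
and hence all of them. Further,
\begin{equation*}
n(x-y)(x+y)^{n-1}=\sum_{a+b=n}(a-b)\binom nax^ay^b .
\end{equation*}
So if $E|X_1|^n<\infty$, then for every $\sigma$-field
$\mathcal H\subset\F_{j-1,j+1}$
\begin{equation}
\sum_{a+b=n}(a-b)\binom naE(\xi_j^a\xi_{j+1}^b|\mathcal H)=0.  \label{mom}
\end{equation}

\begin{lemma}
\label{UI}Let $\X$ be a harness such that $\{|\xi_j|^N\}_{j\geq1}$ is
uniformly integrable. Then there are $\T$-measurable variables
$m_1,\ldots,m_N$ such that
\begin{equation}
E(\xi_j^k|\PP_{j-1})=m_k\quad\text{for all }j\text{ and }k\leq N.  \label{mk}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that (\ref{mk}) holds for exponents smaller than $k$. Use (\ref{mom})
with $n=k$ and $\mathcal H=\PP_{j-1}$. For $a,b\geq1$ the conditional
expectation equals $m_am_b$, so these terms cancel in pairs. Thus
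$E(\xi_{j+1}^k-\xi_j^k|\PP_{j-1})=0$ for all $j$, and by the tower property
\begin{equation*}
E(\xi_j^k|\PP_{j-1})=E(\xi_n^k|\PP_{j-1}),\qquad n\geq j .
\end{equation*}
By the Dunford--Pettis theorem a subsequence of $(\xi_n^k)_{n\geq1}$ converges
weakly in $L_1$ to some $m_k$. Closed subspaces are weakly closed, so $m_k$ is
$\T$-measurable. Passing to the limit we get (\ref{mk}).
\end{proof}

If time is continuous, the processes $(X_{n/m})_n$, $m=1,2,\ldots$, will be
called the \emph{skeletons} of $\X$. Skeletons of a harness are harnesses.

\begin{lemma}
\label{skel}A harness in continuous time, all of whose skeletons have
exchangeable increments, is a mixed L\'evy process.
\end{lemma}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

On the line Lemma \ref{UI} can be used in both directions of time, and this
makes uniform integrability automatic.

\begin{proposition}
\label{degree}Let $\X$ be a harness on the line with $EX_1^{2N}<\infty$. Then
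$E\xi_j^{2N}$ does not depend on $j$, and (\ref{mk}) holds.
\end{proposition}

\begin{proof}
By Lemma \ref{UI} the first assertion implies the second. We use induction on
$N$, the case $N=0$ being trivial. Apply the induction hypothesis to $\X$ and
to the harness $(-X_{-t})$, which has the same $\T$. For $k<N$ we find that
$E(\xi_j^k|\PP_{j-1})$ and $E(\xi_j^k|\F_{\geq j}\vee\T)$ are both
$\T$-measurable, hence both equal to $E(\xi_j^k|\T)$. Consequently
\begin{equation}
E(\xi_j^a\xi_{j+1}^b|\T)=E(\xi_j^a|\T)E(\xi_{j+1}^b|\T)\quad\text{if }
\min(a,b)<N,\ a+b\leq2N.  \label{split}
\end{equation}
We claim that $E(\xi_j^n|\T)$ does not depend on $j$ for $n\leq2N$. Suppose
this is known for exponents smaller than $n$, and take $\mathcal H=\T$ in
(\ref{mom}). The term with $a=b$ has coefficient zero. Every other term has
$\min(a,b)<N$, so by (\ref{split}) the terms with $a,b\geq1$ cancel in pairs.
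What remains is $E(\xi_j^n|\T)=E(\xi_{j+1}^n|\T)$. This proves the claim, and
the case $n=2N$ gives the proposition.
\end{proof}

In the terminology of \cite{Sz}, a harness on $\Z$ with $2N$ moments has,
given $\T$, independent increments of degree $N$. Our first main result
follows.

\begin{theorem}
\label{Tline}Let $\X$ be a process on the line. Suppose that for
$t\in I\cap(0,1]$ the law of $X_t$ has all moments and is determined by them.
Then $\X$ is a harness if and only if it is a mixed L\'evy process.

The same is true on the half-line, provided that for each $h$ the law of
$X_{t+h}-X_t$ does not depend on $t$.
\end{theorem}

\begin{proof}
Let $\X$ be a harness. By Lemma \ref{skel} we may assume that time is
discrete. Relation (\ref{mk}) holds for all $k$, by Proposition \ref{degree}
on the line and by Lemma \ref{UI} on the half-line. In particular every
$\xi_j$ has the moments of $X_1$, and therefore its law. Conditioning
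successively, we get for $j_1<\cdots<j_r$
\begin{equation*}
E\,\xi_{j_1}^{k_1}\cdots\xi_{j_r}^{k_r}=E\,m_{k_1}\cdots m_{k_r}.
\end{equation*}
So the joint moments of $(\xi_j)$ are invariant under permutations. By
Petersen's theorem \cite{Pet}, a probability measure on $\R^r$ whose
one-dimensional marginals are determined by moments is itself determined by
moments. Hence $(\xi_j)$ is exchangeable, and de Finetti's theorem applies.
The converse was recalled in the Introduction.
\end{proof}

\begin{remark}
\label{carl}On the line no stationarity is assumed, nor any bound uniform in
time. The assumption of Theorem \ref{Tline} holds if
$E\exp(|X_t|/\log(e+|X_t|))<\infty$ for $0<t\leq1$. Indeed, then
$\|X_t\|_n=O(n\log n)$ and Carleman's criterion applies.
\end{remark}

\subsection{A stationary counterexample}

Remark \ref{carl} becomes false when the logarithm is squared.

\begin{proposition}
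\label{counter}There is a harness on $\R$ with stationary increments such that

i) $E\exp(|X_t|/\log^2(e+|X_t|))<\infty$ for all $t$,

ii) for all $k$ and $s<t$, $E((X_t-X_s)^k|\F_{\leq s})$ equals the $k$-th
moment at time $t-s$ of a fixed centred L\'evy process,

iii) the sequence $(\xi_j)_{j\geq1}$ is not exchangeable.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\section{Harnesses on the half-line\label{half}}

The half-line is the time set of the quadratic harnesses of
\cite{BW05,BMW}. Many of them have bounded marginals and are not mixed L\'evy
processes, so no assumption on the tails at a fixed time can be enough. What
matters is the growth of the increments in time. We use two conditions.

\begin{condition}
\label{A}There is a finite non-random function $\ell$ with $\ell(h)=o(h)$ as
$h\to\infty$, such that for all $s,h\in I$
\begin{equation*}
E(|X_{s+h}-X_s|\,|\F_{\leq s})\leq\ell(h)\quad\text{a.s.}
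\end{equation*}
\end{condition}

\begin{condition}
\label{Bc}For some real $\lambda\neq0$ the expectations
$E\exp(\lambda(X_{t+1}-X_t))$, $t\in I$, are finite, and
\begin{equation*}
\log E\exp(\lambda(X_{t+1}-X_t))\leq o(\sqrt t),\qquad t\to\infty .
\end{equation*}
\end{condition}

Condition \ref{A} is a uniform law of large numbers. It holds for every
centred L\'evy process. It also holds whenever
$E((X_t-X_s)^2|\F_{\leq s})\leq C(t-s)$, for instance when $X_t$ and
$X_t^2-t$ are martingales. A harness satisfying it is a martingale: condition
(\ref{har}) on $\F_{\leq s}$ and let $u\to\infty$. Condition \ref{Bc}
restricts only one tail. The other may be so heavy that the variance is
infinite, so the method of Section \ref{line} is not available.

\begin{theorem}
\label{Thalf}A harness on the half-line satisfying Conditions \ref{A} and
\ref{Bc} is a mixed L\'evy process.
\end{theorem}

\begin{proof}
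See Section \ref{proofs}. The harness property says that a family of transfer
operators, depending on a Fourier variable $p$, commutes with its derivative.
After Poisson randomization of time, this makes the characteristic function of
an increment an entire function of time, of exponential type $o(|p|)$. Under
Condition \ref{Bc} it is also holomorphic in $p$ on one side of the real axis.
We show that such a function cannot depend on time.
\end{proof}

\begin{example}
\label{qW}Let $\X$ be the $q$-Wiener process, $|q|<1$, see \cite{BKS,Sz}. It
is a harness with $E((X_t-X_s)^2|\F_{\leq s})=t-s$ and
$|X_t|\leq2\sqrt{t/(1-q)}$. So it satisfies Condition \ref{A}, and for every
$\lambda$ it satisfies Condition \ref{Bc} with $O(\sqrt t)$ in place of
$o(\sqrt t)$. It is not a mixed L\'evy process, because the bound on
$X_t/\sqrt t$ would contradict the central limit theorem. Thus the rate in
Theorem \ref{Thalf} is sharp. By Proposition \ref{counter}, Condition \ref{Bc}
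cannot be replaced by uniform bounds on all moments either.
\end{example}

\begin{example}
\label{onejump}Let $P(\tau>t)=1/(1+t)$ for $t\geq0$, and put
$X_t=(1+t)1_{\{\tau\leq t\}}-t$. The event $\{s<\tau\leq u\}$ is an atom of
$\F_{s,u}$, and outside it $\X$ is affine on $[s,u]$. Moreover
\begin{equation*}
(1+t)P(\tau\leq t\,|\,s<\tau\leq u)=\frac{t-s}{u-s}(1+u).
\end{equation*}
So $\X$ is a harness, with $EX_t=0$ and $EX_t^2=t$. It satisfies Condition
\ref{Bc} with $\lambda=-1$. It makes exactly one jump, so it is not a mixed
L\'evy process. Hence Condition \ref{A} cannot be omitted.
\end{example}

For square integrable processes, Condition \ref{A} can be replaced by one that
is also necessary.

\begin{corollary}
\label{iff}A square integrable harness on the half-line satisfying Condition
\ref{Bc} is a mixed L\'evy process if and only if $\{\xi_j^2\}_{j\geq1}$ is
uniformly integrable.
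\end{corollary}

The proofs of this corollary and the next two are in Section \ref{proofs}.

\subsection{One-sided jumps}

We say that $\X$ has \emph{jumps bounded below} if its paths are c\`adl\`ag
and $X_t-X_{t-}\geq-b$ for all $t$, with a constant $b\geq0$. In discrete time
this means $\xi_j\geq-b$. The following is our counterpart of Williams'
theorem. By symmetry it holds also for jumps bounded above.

\begin{corollary}
\label{jumps}A harness with jumps bounded below is a mixed L\'evy process in
each of the following cases:

i) $I$ is the half-line and Condition \ref{A} holds,

ii) $I$ is the half-line and $\{\xi_j^2\}_{j\geq1}$ is uniformly integrable,

iii) $I$ is the line and $EX_1^4<\infty$.
\end{corollary}

Example \ref{onejump} shows that on the half-line some such assumption is
needed as soon as one jump is allowed.

\subsection{Processes with polynomial regression}

For processes of the kind studied in \cite{Sz}, with the conditional variance
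of the Wiener process, the mixture is trivial.

\begin{corollary}
\label{MPR}Let $\X$ be a harness on $[0,\infty)$ with
$E((X_t-X_s)^2|\F_{\leq s})=t-s$, whose marginals are determined by moments.
Suppose that $E(X_t^n|\F_{\leq s})$ is a polynomial in $X_s$ of degree at most
$n$, for all $n$ and $s<t$. If $\X$ satisfies Condition \ref{Bc}, or has jumps
bounded on one side, then it is a L\'evy process.
\end{corollary}

\section{Open problems and remarks\label{open}}

We have not described the harnesses that fall outside Theorem \ref{Thalf}.
For the $q$-Wiener process $X_t/\sqrt t$ has a non-Gaussian limit. Suppose
that $\X$ is as in the first two sentences of Corollary \ref{MPR} and that
$X_t/\sqrt t$ converges in law to $N(0,1)$. Must $\X$ be a L\'evy process?

In Corollary \ref{jumps}, iii) the fourth moment serves only to give uniform
integrability of $\{\xi_j^2\}$. Is the first moment enough? In particular, is
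every non-decreasing harness on $\R$ a mixture of subordinators?

The process of Proposition \ref{counter} hides its dependence at frequencies
away from zero. Is there a representation of all harnesses with stationary
increments in these terms?

\section{Proofs\label{proofs}}

We use two classical results, both in \cite[Ch.~1]{Kal}. By the theorem of
Ryll-Nardzewski, an infinite random sequence that has the same law as each of
its subsequences is conditionally i.i.d. By the theorem of B\"uhlmann, a
process on the non-negative rationals that starts at $0$ and has exchangeable
increments extends a.s. to a mixed L\'evy process.

\begin{proof}[Proof of Lemma \ref{skel}]
By B\"uhlmann's theorem $\X$ agrees at rational times with a mixed L\'evy
process $\Y$. (On $\R$ apply the theorem on each $[-n,\infty)$. The mixing law
is determined by the process on $[0,\infty)$, so it does not depend on $n$.)
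Fix an irrational $t\in I$ and a rational $u>t$. By (\ref{har}),
$M_r=(X_u-X_r)/(u-r)$, $r<u$, is a martingale with respect to
$(\F_{r,u})_{r<u}$. For rational $r\uparrow t$ and $r'\downarrow t$ we get
\begin{equation*}
E|M_t-M_r|\leq E|M_{r'}-M_r|\to0,
\end{equation*}
because $\Y$ is continuous in probability and these variables are uniformly
integrable. Hence $X_r\to X_t$ in probability, and $X_t=Y_t$ a.s.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
The function $w(x)=x/\log^2(e+x)$ is increasing and subadditive on
$[0,\infty)$. The ratio $w(x)/x$ decreases to $0$, and
$\int_1^\infty w(x)x^{-2}dx<\infty$. Under these last two conditions Ingham's
theorem \cite{Ing} gives a non-zero function $\phi$ supported in
$[-\frac12,\frac12]$ with $\hat\phi(x)=O(e^{-w(|x|)})$. We may take $\phi$
real. A multiple $f$ of $|\hat\phi|^2$ is then an even probability density
with $\int e^{w(|x|)}f(x)dx<\infty$, whose characteristic function $\hat f$ is
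smooth and vanishes outside $[-1,1]$. The functions $f(x)(1\pm\cos3x)$ are
also probability densities. Their characteristic functions are
$\hat f\pm\kappa$, where $\kappa(p)=(\hat f(p-3)+\hat f(p+3))/2$ vanishes for
$|p|\leq2$.

Take two independent Poisson processes of rate $1$ on $\R$ and an independent
symmetric sign $J_0$. At each point of the first process the sign $J_t$ flips
and $\X$ makes a jump with density $f$. At each point $t$ of the second, $\X$
makes a jump with density $f(x)(1+J_t\cos3x)$. The jumps are conditionally
independent, and $\X$ is constant between them. The increments are stationary.
All jump densities are at most $2f$, so i) follows from the subadditivity of
$w$.

For $s<t$ and $j,k\in\{1,-1\}$ we have
\begin{equation*}
E(e^{ip(X_t-X_s)};J_t=k\,|\,J_s=j)=[e^{(t-s)A(p)}]_{jk},\qquad
A=\begin{bmatrix}\hat f-2+\kappa&\hat f\\ \hat f&\hat f-2-\kappa\end{bmatrix}.
\end{equation*}
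Near any given $p$ one of $\hat f$, $\kappa$ vanishes identically, so $A(p)$
commutes with $A'(p)$. Therefore, for $s<t\leq u$,
\begin{align*}
E(i(X_t-X_s)e^{ip(X_u-X_s)};J_u=k\,|\,J_s=j)
&=[(\partial_pe^{(t-s)A})e^{(u-t)A}]_{jk}\\
&=(t-s)[A'e^{(u-s)A}]_{jk}.
\end{align*}
Comparing with the case $t=u$ and using uniqueness of Fourier transforms, we
get
\begin{equation*}
E(X_t-X_s|J_s,J_u,X_u-X_s)=\frac{t-s}{u-s}(X_u-X_s).
\end{equation*}
Given $J_s$ and $J_u$, the increments within $[s,u]$ are independent of
$\F_{\leq s}\vee\F_{\geq u}$. This gives (\ref{har}).

Let $\mathbf 1=(1,1)^T$ and $\mathbf e=(1,-1)^T$. For $|p|<2$ we have
$A(p)\mathbf 1=2(\hat f(p)-1)\mathbf 1$, so
$E(e^{ip(X_t-X_s)}|\F_{\leq s})=\exp(2(t-s)(\hat f(p)-1))$. This proves ii).
Finally, $A(0)\mathbf 1=0$, $A(0)\mathbf e=-2\mathbf e$, and $A(3)$ is diagonal
with entries $-2\pm\frac12$. Hence for $n\geq0$
\begin{equation*}
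Ee^{3i(\xi_1+\xi_{n+2})}=\tfrac12\mathbf 1^Te^{A(3)}e^{nA(0)}e^{A(3)}\mathbf 1
=e^{-4}\left(\cosh^2\tfrac12+e^{-2n}\sinh^2\tfrac12\right).
\end{equation*}
This depends on $n$, which proves iii).
\end{proof}

The proof of Theorem \ref{Thalf} needs three lemmas. In the first two, $\X$ is
a harness on $\{0,1,\ldots\}$ satisfying Condition \ref{A} with
$\ell(1)\leq1$.

Let $\B$ be the complex Banach space of sequences $v=(v_s)_{s\geq0}$, where
$v_s$ is $\F_{\leq s}$-measurable and $\|v\|=\sup_s\|v_s\|_\infty<\infty$. For
real $p$ and complex $z$ define operators on $\B$ by
\begin{gather*}
(T_pv)_s=E(e^{ip\xi_{s+1}}v_{s+1}|\F_{\leq s}),\qquad
(D_pv)_s=E(i\xi_{s+1}e^{ip\xi_{s+1}}v_{s+1}|\F_{\leq s}),\\
S_p(z)=e^{z(T_p-1)}=e^{-z}\sum_{n\geq0}\frac{z^n}{n!}T_p^n .
\end{gather*}
We have $\|T_p\|\leq1$, $\|D_p\|\leq1$ and $\|T_p-T_r\|\leq|p-r|$. Let $\B_0$
be the subspace of sequences of the form $v_s=E(Z_s|\F_{\leq s})$, where $Z_s$
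is $\F_{\geq s}$-measurable and $\sup_s\|Z_s\|_\infty<\infty$. The operator
$T_p$ replaces $Z_s$ by $e^{ip\xi_{s+1}}Z_{s+1}$, so $\B_0$ is invariant under
$T_p$ and $S_p(z)$. For $t>0$ put
\begin{equation*}
\beta(t)=\frac{e^{-t}}t\sum_{n\geq1}\frac{t^n}{n!}\ell(n).
\end{equation*}
Since $\ell(n)=o(n)$, we have $\beta(t)\to0$ as $t\to\infty$.

\begin{lemma}
\label{comm}For $v\in\B_0$, $r<p$, $z\in\C$ and $t>0$,
\begin{align}
\|S_p(z)v-S_r(z)v\|&\leq|z|\int_r^p\|S_y(z)v\|\,dy,  \label{c1}\\
\|S_p(z)v-S_r(z)v\|&\leq|z|\beta(t)\int_r^p\|S_y(z-t)v\|\,dy.  \label{c2}
\end{align}
\end{lemma}

\begin{proof}
Consider the functionals $\Lambda(v)=E(Wv_s)$, where $s\geq0$ and $W$ is
bounded and $\F_{\leq s}$-measurable with $E|W|\leq1$. The norm of $\B$ is the
supremum of their moduli. For $v\in\B_0$ and $n\geq1$,
\begin{equation*}
\Lambda(T_p^nv)=E(We^{ip(X_{s+n}-X_s)}v_{s+n})=E(We^{ip(X_{s+n}-X_s)}Z_{s+n}).
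\end{equation*}
By the first expression this is a $C^1$ function of $p$, with derivative at
most $\ell(n)\|v\|$ in modulus. In the second, the integrand is
$\F_{s,s+n}$-measurable. So after differentiation, (\ref{har}) allows us to
replace the factor $X_{s+n}-X_s$ by $n\xi_{s+1}$. This gives
\begin{equation*}
\partial_p\Lambda(T_p^nv)=n\Lambda(D_pT_p^{n-1}v),\qquad
n\|D_pT_p^{n-1}v\|\leq\ell(n)\|v\| .
\end{equation*}
Summing the exponential series we obtain, for all $v\in\B_0$,
\begin{equation*}
\partial_p\Lambda(S_p(z)v)=z\Lambda(D_pS_p(z)v),\qquad
\|D_pS_p(t)v\|\leq\beta(t)\|v\| .
\end{equation*}
Integrate the first relation in $p$. The bound $\|D_y\|\leq1$ gives
(\ref{c1}), and the identity $D_yS_y(z)v=D_yS_y(t)S_y(z-t)v$ gives (\ref{c2}).
\end{proof}

\begin{lemma}
\label{type}There is a function $\omega\geq0$, defined near $0$, with
$\omega(0)=0$ and $\omega(p)=o(|p|)$, that has the following property. If
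$v\in\B_0$, $\|v\|\leq1$ and $T_0v=v$, then
\begin{equation*}
\|S_0(z)T_pv\|\leq e^{\omega(p)|z|},\qquad z\in\C .
\end{equation*}
\end{lemma}

\begin{proof}
The case $p=0$ is trivial. For $p\neq0$ put $t=1/|p|$ and
$\theta=e^2\beta(t)$, and let $|p|$ be so small that $\theta\leq1/2$. We claim
that if $\{r_0,r_1\}=\{0,p\}$, $u\in\B_0$ and $0\leq\alpha\leq1$, then
\begin{equation}
\|S_{r_0}(z)u\|\leq e^{\alpha|pz|}\ \text{ for all }z\quad\Longrightarrow\quad
\|S_{r_1}(z)u\|\leq e^{(\alpha+2\theta)|pz|}\ \text{ for all }z.  \label{pass}
\end{equation}
For $x\geq0$ and $0\leq y\leq1$ let
\begin{equation*}
f(x,y)=\sup_{|z|\leq xt}\|S_{r_0+y(r_1-r_0)}(z)u\| .
\end{equation*}
By (\ref{c1}) and Gronwall's inequality, $f(x,y)\leq e^{2x}$. By (\ref{c2}),
\begin{equation*}
f(x,y)\leq e^{\alpha x}+x\beta(t)\int_0^yf(x+1,y')\,dy'.
\end{equation*}
Iterate this $n$ times, and write $(x)_k=x(x+1)\cdots(x+k-1)$. We get
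\begin{equation*}
f(x,1)\leq e^{\alpha x}\sum_{k<n}\frac{(x)_k}{k!}\theta^k
+e^{2x}\frac{(x)_n}{n!}\theta^n .
\end{equation*}
Letting $n\to\infty$ gives
$f(x,1)\leq e^{\alpha x}(1-\theta)^{-x}\leq e^{(\alpha+2\theta)x}$, which is
(\ref{pass}).

Since $S_0(z)v=v$, we may use (\ref{pass}) with $r_0=0$, $u=v$ and $\alpha=0$.
As $T_p$ is a contraction commuting with $S_p(z)$, we obtain
$\|S_p(z)T_pv\|\leq e^{2\theta|pz|}$. Now use (\ref{pass}) with $r_0=p$,
$u=T_pv$ and $\alpha=2\theta$. The lemma follows with
$\omega(p)=4e^2|p|\beta(1/|p|)$.
\end{proof}

The third lemma is purely analytic. It is in the spirit of the boundary cross
theorems for separately holomorphic functions, but we prove it directly.

\begin{lemma}
\label{cross}Let $\rho_0,\rho_1,\ldots$ be complex measures on $\R$ of total
variation at most $1$, such that
$\int e^{-x}|\rho_n|(dx)\leq e^{\gamma_n}$ with $0\leq\gamma_n=o(\sqrt n)$. Put
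\begin{equation*}
\hat\rho_n(p)=\int e^{ipx}\rho_n(dx),\qquad
g(z,p)=e^{-z}\sum_{n\geq0}\frac{z^n}{n!}\hat\rho_n(p).
\end{equation*}
Suppose that $|g(z,p)|\leq e^{\omega(p)|z|}$ for all $z\in\C$ and all real $p$
near $0$, where $\omega\geq0$, $\omega(0)=0$ and $\omega(p)=o(|p|)$. Then all
$\rho_n$ are equal.
\end{lemma}

\begin{proof}
In the strip $0\leq\operatorname{Im}p\leq1$ we have
$|\hat\rho_n(p)|\leq e^{\gamma_n}$ by H\"older's inequality. So $g$ is
continuous on the product of $\C$ and the strip, and holomorphic inside.
Clearly
\begin{equation}
|g(z,p)|\leq1\qquad\text{for }z\geq0,\ p\in\R .  \label{g1}
\end{equation}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon\geq0$ such that
\begin{equation}
\log|g(z,p)|\leq C_\varepsilon+2\varepsilon\sqrt z\qquad\text{for }z\geq0,\
0\leq\operatorname{Im}p\leq1 .  \label{g2}
\end{equation}
Indeed, with $r=1+\sqrt z$ we have
$\gamma_n\leq C+\varepsilon\sqrt n\leq C+\varepsilon r/2+\varepsilon n/(2r)$.
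Hence the left side is at most $C+\varepsilon r/2+z(e^{\varepsilon/(2r)}-1)$,
and the last term is at most $\varepsilon z/r\leq\varepsilon\sqrt z$.

The map $p\mapsto-(p+1/p)/2$ takes the half-disc
$\{|p|<1,\operatorname{Im}p>0\}$ conformally onto the upper half-plane. Let
$\varphi$ be its inverse, extended continuously to the boundary, with
$\varphi(\infty)=0$. Then $|\varphi(w)|\leq\min(1,1/|w|)$, the value
$\varphi(w)$ is real for real $w$ with $|w|\geq1$, and $2w\varphi(w)\to-1$ as
$w\to\infty$. For $R>0$ put $\zeta_R(w)=2R\varphi(-R/w)$. This function is
holomorphic in the upper half-plane, continuous up to the real axis, and real
on $[-R,R]$. Moreover
\begin{equation*}
|\zeta_R(w)|\leq2\min(R,|w|),\qquad\lim_{R\to\infty}\zeta_R(w)=w .
\end{equation*}

Fix a real $w_0$ with $d=|w_0|-1>0$, and fix $a\in\R$ and $b>0$. For $\eta>0$
and large $R>|w_0|+1$ define
\begin{equation*}
z(w)=\Big(a+\frac b\eta\zeta_R(w-w_0)\Big)^2,\qquad F(w)=g(z(w),\varphi(w)).
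\end{equation*}
The function $F$ is bounded and holomorphic in the upper half-plane, and
continuous up to the real axis. By subharmonicity,
\begin{equation}
\log|F(w_0+i\eta)|\leq\frac1\pi\int_\R
\frac{\eta\log^+|F(y)|}{(y-w_0)^2+\eta^2}\,dy .  \label{poisson}
\end{equation}
We split the real axis into three parts.

i) If $|y|\geq1$ and $|y-w_0|\leq R$, then $z(y)\geq0$ and $\varphi(y)$ is
real. By (\ref{g1}) this part contributes nothing.

ii) If $|y|<1$, then $z(y)\geq0$ and $\sqrt{z(y)}\leq|a|+2b|y-w_0|/\eta$. Also
$|y-w_0|\geq d$. By (\ref{g2}) this part contributes at most
$\eta(C_\varepsilon+2|a|)/d^2+4\varepsilon b/d$.

iii) If $|y-w_0|>R$, then $\varphi(y)$ is real,
$|\varphi(y)|\leq1/(R-|w_0|)$ and $|z(y)|\leq(|a|+2bR/\eta)^2$. Hence
$\log^+|F(y)|\leq\omega(\varphi(y))|z(y)|=o(R)$ as $R\to\infty$, uniformly in
$y$. The Poisson kernel gives this part mass at most $\eta/R$, so its
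contribution tends to $0$.

As $R\to\infty$ we have $z(w_0+i\eta)\to(a+ib)^2$. So (\ref{poisson}) yields
\begin{equation*}
\log|g((a+ib)^2,\varphi(w_0+i\eta))|\leq
\frac{\eta(C_\varepsilon+2|a|)}{d^2}+\frac{4\varepsilon b}d .
\end{equation*}
Let $\eta\to0$ and then $\varepsilon\to0$. We get
$|g((a+ib)^2,\varphi(w_0))|\leq1$. The points $(a+ib)^2$ are dense in $\C$,
and $\varphi(w_0)$ can be any real $p$ with $0<|p|<1$. By Liouville's theorem
$g(\cdot,p)$ is constant for these $p$, which means that
$\hat\rho_n(p)=\hat\rho_0(p)$ for all $n$. By the reflection principle
$\hat\rho_n-\hat\rho_0$ vanishes in the whole closed strip, so
$\rho_n=\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thalf}]
Skeletons inherit Condition \ref{A}. They also inherit Condition \ref{Bc},
since $\X$ is a martingale and so
$Ee^{\lambda(X_{t+h}-X_t)}\leq Ee^{\lambda(X_{t+1}-X_t)}$ for $0<h\leq1$. By
Lemma \ref{skel} we may assume that time is discrete. By Jensen's inequality
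Condition \ref{Bc} remains true with $\delta\lambda$ in place of $\lambda$,
$0<\delta<1$. Replacing $\X$ by $-\delta\lambda\X$ with small $\delta$, we may
assume that $\lambda=-1$ and $\ell(1)\leq1$.

Let $\mathcal V=\{v\in\B_0:\|v\|\leq1,\ T_0v=v\}$. We show that
$T_p\mathcal V\subset\mathcal V$ for every real $p$. Fix $v\in\mathcal V$,
$s\geq0$ and an $\F_{\leq s}$-measurable $W$ with $|W|\leq1$. Define
\begin{equation*}
\rho_n(G)=E(W1_G(\xi_{s+n+1})v_{s+n+1}),\qquad n\geq0,
\end{equation*}
for Borel sets $G$. The measure $|\rho_n|$ is dominated by the law of
$\xi_{s+n+1}$, so Condition \ref{Bc} supplies the numbers $\gamma_n$ of Lemma
\ref{cross}. Further,
\begin{equation*}
\hat\rho_n(p)=E(W(T_0^nT_pv)_s),\qquad g(z,p)=E(W(S_0(z)T_pv)_s).
\end{equation*}
So Lemma \ref{type} supplies the remaining assumption of Lemma \ref{cross},
and $\rho_1=\rho_0$. As $W$ and $s$ are arbitrary, $T_0T_pv=T_pv$, that is,
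$T_pv\in\mathcal V$.

The constant sequence $1$ is in $\mathcal V$. Hence so is
$T_{p_1}\cdots T_{p_k}1$ for all real $p_1,\ldots,p_k$. This means that for
every $s$
\begin{equation*}
E\Big(\exp\Big(i\sum_{j=1}^kp_j\xi_{s+j}\Big)\Big|\F_{\leq s}\Big)
=E\Big(\exp\Big(i\sum_{j=1}^kp_j\xi_{s+j+1}\Big)\Big|\F_{\leq s}\Big).
\end{equation*}
Thus deleting the term $\xi_{s+1}$ does not change the law of $(\xi_j)$.
Repeating this, we see that all subsequences have the same finite-dimensional
distributions. By the theorem of Ryll-Nardzewski $(\xi_j)$ is conditionally
i.i.d.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
For a mixed L\'evy process the $\xi_j$ are identically distributed, which
gives necessity. Conversely, let $\{\xi_j^2\}$ be uniformly integrable. Take
$m_1,m_2$ from Lemma \ref{UI} and put $Y_t=X_t-m_1t$. Then $\Y$ satisfies
(\ref{har}) with the $\sigma$-fields of $\X$. Let $s<t<n$ with $n$ an integer.
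By (\ref{mk}), $E(Y_n-Y_s|\PP_s)$ does not depend on $n$. Hence
\begin{equation*}
E(Y_t-Y_s|\PP_s)=\lim_{n\to\infty}\frac{t-s}{n-s}E(Y_n-Y_s|\PP_s)=0 .
\end{equation*}
Using this martingale property and (\ref{har}), we get
\begin{equation*}
E((Y_t-Y_s)^2|\PP_s)=E((Y_t-Y_s)(Y_n-Y_s)|\PP_s)
=\frac{t-s}{n-s}E((Y_n-Y_s)^2|\PP_s).
\end{equation*}
By (\ref{mk}) the right side tends to $(t-s)(m_2-m_1^2)$.

Let $G\in\T$ be any event of positive probability on which $m_2$, and hence
$m_1$, is bounded. Under $P(\cdot|G)$ the process $\Y$ is a harness satisfying
Condition \ref{A}. So far Condition \ref{Bc} has not been used. It passes from
$\X$ to $\Y$ under $P(\cdot|G)$, since the exponential moments are multiplied
by at most a constant. By Theorem \ref{Thalf}, $\Y$ has exchangeable
increments under $P(\cdot|G)$. Take $G=\{m_1\in H,\ m_2\leq L\}$ with $H$
Borel, and let $L\to\infty$. We see that the joint law of $m_1$ and the
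increments of any skeleton of $\Y$ is invariant under permutations of the
increments. So the skeletons of $\X$ have exchangeable increments. We conclude
by Lemma \ref{skel}, or in discrete time by de Finetti's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jumps}]
i) It is enough to check Condition \ref{Bc}. In discrete time it is obvious.
In continuous time we use a one-sided version of the John--Nirenberg argument.
Let $K=2\ell(1)+1$. Fix $t$ and $m$, and write $U_j=X_{t+j/m}$ for
$0\leq j\leq m$. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first
$j\in(\tau_k,m]$ with $U_j-U_{\tau_k}\leq-K$, or $\infty$ if there is none.
Apply Doob's inequality and Condition \ref{A} on each event $\{\tau_k=j\}$.
This gives $P(\tau_{k+1}<\infty)\leq\frac12P(\tau_k<\infty)$, so
$P(\tau_k<\infty)\leq2^{-k}$.

If $\tau_k=\infty$ and all differences $U_j-U_{j-1}$ exceed $-b-1$, then
$X_{t+1}-X_t>-k(K+b+1)$. The paths are c\`adl\`ag with jumps at least $-b$, so
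the condition on the differences holds with probability tending to $1$ as
$m\to\infty$. Therefore
\begin{equation*}
P(X_{t+1}-X_t\leq-k(K+b+1))\leq2^{-k}
\end{equation*}
for all $t$ and $k$. Condition \ref{Bc} follows for small negative $\lambda$.

ii) Take $\Y$ and $G$ as in the proof of Corollary \ref{iff}. Under
$P(\cdot|G)$ the harness $\Y$ satisfies Condition \ref{A} and has jumps
bounded below. Apply i) and finish as in that proof.

iii) By Proposition \ref{degree}, $E\xi_j^4$ is constant. So ii) applies to
the harness $(X_{t-n}-X_{-n})_{t\geq0}$ for every $n$. Hence all skeletons of
$\X$ have exchangeable increments, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MPR}]
By Theorem \ref{Thalf} or Corollary \ref{jumps}, $\X$ is a mixed L\'evy
process. Fix $h>0$. The variables $\eta_n=X_{nh}-X_{(n-1)h}$ are i.i.d. given
their tail $\sigma$-field $\mathcal S$. Put $m_k=E(\eta_1^k|\mathcal S)$ and
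$U_n=X_{nh}/\sqrt{nh}$. By assumption
\begin{equation*}
E(m_k|\eta_1,\ldots,\eta_n)=E(\eta_{n+1}^k|\eta_1,\ldots,\eta_n)=Q_{k,n}(U_n)
\end{equation*}
for a polynomial $Q_{k,n}$ of degree at most $k$. This martingale converges to
$m_k$ in $L_2$. In particular $m_1=0$ and $m_2=h$. Expanding the powers of the
sum, we see that $E(U_n^j|\mathcal S)$ converges in $L_2$ to the $j$-th moment
of $N(0,1)$. So the moment matrices $[EU_n^{j+l}]_{0\leq j,l\leq k}$ have a
positive definite limit, and the coefficients of $Q_{k,n}$ are bounded in $n$.
It follows that
\begin{equation*}
\operatorname{var}(m_k)=\lim_{n\to\infty}
E\big((m_k-Em_k)E(Q_{k,n}(U_n)|\mathcal S)\big)=0 .
\end{equation*}
Thus the conditional law of $\eta_1$ given $\mathcal S$ has a.s. the moments
of $X_h$, and so equals the law of $X_h$. The $\eta_n$ are therefore i.i.d.
Since $h$ is arbitrary and $\X$ is continuous in probability, $\X$ is a L\'evy
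process.
\end{proof}

\end{document}
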